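# Short proofs of radial symmetry and of the Liouville theorem for dual fractional parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Ma and Zhang proved that positive bounded solutions of $\partial_t^\alpha u+(-\Delta)^su=f(u)$ in $B_1\times\mathbb R$ with zero exterior data are radial and strictly decreasing, if $f\in C^1$, $f(0)\ge0$ and $f'(0)\le0$. We give a short self-contained proof. It uses no narrow region principle, no regularity estimates for $u$ and no limit equations. It also removes the hypothesis $f'(0)\le0$ and allows locally Lipschitz $f$. The idea is to split a smooth kernel $k$ off the fractional Laplacian and to move the plane for $k*u$. We also give a short direct proof of their Liouville theorem.

## 1. Introduction

Let $n\ge1$ and $0<\alpha,s<1$, and let $B$ be the open unit ball of $\mathbb R^n$. Put $K(z)=C_{n,s}|z|^{-n-2s}$ and

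$$
\partial_t^\alpha u(x,t)=C_\alpha\int_0^\infty\frac{u(x,t)-u(x,t-\tau)}{\tau^{1+\alpha}}\,d\tau,
$$

$$
(-\Delta)^su(x,t)=\mathrm{P.V.}\int_{\mathbb R^n}\big(u(x,t)-u(y,t)\big)K(x-y)\,dy,
$$

where $C_\alpha,C_{n,s}>0$ are the usual constants.

As in [10], solutions in $\Omega\times\mathbb R$ are classical. That is, $u$ is continuous on $\mathbb R^n\times\mathbb R$, each $u(\cdot,t)$ is in $C^{1,1}_{\rm loc}(\Omega)$, each $u(x,\cdot)$ is in $C^1(\mathbb R)$, and the equation holds pointwise. We assume no derivative bounds or modulus of continuity that are uniform in $t$.

**Theorem A.** *Let $f:[0,\infty)\to\mathbb R$ be locally Lipschitz with $f(0)\ge0$. Let $u$ be a bounded solution of*

$$
\partial_t^\alpha u+(-\Delta)^su=f(u),\quad u>0\quad\text{in }B\times\mathbb R,\qquad u=0\quad\text{in }B^c\times\mathbb R. \tag{1}
$$

*Then for every $t$, the function $u(\cdot,t)$ is radial and strictly decreasing in $|x|$ in $B$.*

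**Theorem B.** *Every bounded solution of $\partial_t^\alpha u+(-\Delta)^su=0$ in $\mathbb R^n\times\mathbb R$ is constant.*

These theorems contain the two main results of [10], Theorems 1.1 and 1.5 there.

### Previous results

Guo, Ma and Zhang [10] obtained Theorem A under the additional assumptions $f\in C^1$ and $f'(0)\le0$. Theirs is the only proof I know. It follows the direct method of moving planes of Chen, Li and Li [6], in five stages:

1. A narrow region principle starts the plane.
2. A second perturbation argument is run along planes tending to the critical one.
3. The condition $f'(0)\le0$ keeps $u$ away from zero at the resulting points.
4. The Arzelà–Ascoli theorem is applied to time translates of $u$, of the reflected differences and of their coefficients. This gives two limit equations.
5. Strong maximum principles for both limit equations give a contradiction.

Stage 4 also requires regularity estimates that are uniform in time.

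For the ordinary derivative $\partial_t$, symmetry in the ball was proved by Chen, Hu and Ma [5]. Earlier, Jarohs and Weth [13] proved asymptotic symmetry for $\partial_t$ with general Lipschitz nonlinearities. They used equicontinuity, a small volume principle, a weak Harnack inequality and the Caffarelli–Silvestre extension. Recent work on related equations continues to use narrow regions or sequences of planes tending to the critical one [12, 16].

Theorem B is proved in [10] by an antisymmetric maximum principle in half-spaces, followed by a separate three-case argument in time. Two more general results are available.

- Alibaud, del Teso, Endal and Jakobsen [1] characterized the Liouville property for all Lévy operators. The part of their proof needed here follows Choquet and Deny [8]. It mollifies, extracts a limit of translates, passes to the limit in the equation and propagates a maximum.
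- Guo, Ma and Zhang [11] treat unbounded solutions by the Fourier transform of distributions. This route needs a distributional formulation and a division by the symbol, which is not smooth where either the time frequency or the space frequency vanishes.

### What is new

The main contribution is the proof of Theorem A, together with its weaker hypotheses on $f$. For a suitable smooth kernel $k$, put $V=k*u$. We prove two implications.

- If the reflection inequality holds for $u$ at one plane, it holds strictly for $V$ at all nearby planes (Lemma 3).
- If it holds strictly for $V$ at a plane, it holds for $u$ at that plane (Lemma 4).

Together they start the plane, keep it moving and give strict monotonicity. All the smoothness needed comes from the explicit kernel $k$.

The step length is independent of $t$ because of an equal-time Harnack inequality (Lemma 2), which follows in a few lines from the same splitting. Both estimates in Lemma 3 are proportional to $\max u(\cdot,t)$, so times at which $u$ is small need no special treatment. This is why $f'(0)\le0$ can be dropped.

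For Theorem B, the contribution is only a shortening of the Choquet–Deny argument. One averaging inequality replaces mollification, compactness and propagation, and it handles space and time alike.

No result from the literature is used in the proofs, but several ideas are borrowed. Moving planes go back to Alexandrov, Serrin and Gidas–Ni–Nirenberg [9]. Folding an integral onto a half-space is standard [6, 7, 13], as is splitting off an integrable part of a jump kernel. Creating a maximum with a small bump is done in [10]. Comparing averages over large overlapping sets is Nelson's idea [15]. Equal-time Harnack inequalities are known for nonlocal heat equations in $\mathbb R^n$ [3, 14], and multi-point maximum principles have been used to prove Harnack inequalities for local equations [2]. See [4] for a survey of the existing direct methods.

## 2. Two elementary tools

### A maximum principle in time

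By its definition, $\partial_t^\alpha$ is nonnegative at a global maximum in $t$. The following lemma deals with maxima that are not attained.

**Lemma 1.** *Let $X\subset\mathbb R^m$ be compact. Let $\Phi$ be bounded and continuous on $X\times\mathbb R$, and $C^1$ in $t$. Suppose that*

$$
\partial_t^\alpha\Phi(\xi,t)\le-\Phi(\xi,t)\qquad\text{whenever}\qquad\Phi(\xi,t)=\max_X\Phi(\cdot,t)>0 .
$$

*Then $\Phi\le0$.*

*Proof.* Fix $\eta\in C_c^\infty(\mathbb R)$ with $0\le\eta\le1=\eta(0)$. Then $\partial_t^\alpha\eta$ is bounded. Suppose $S=\sup\Phi>0$. For $0<\varepsilon<S$, choose $(\xi_0,t_0)$ with $\Phi(\xi_0,t_0)>S-\varepsilon$.

The function $\Phi+\varepsilon\eta(t-t_0)$ exceeds $S$ at that point and is at most $S$ outside a compact set. So it attains its maximum at some $(\xi,t)$. There $\Phi(\xi,t)=\max_X\Phi(\cdot,t)>S-\varepsilon$, and hence

$$
0\le\partial_t^\alpha\Phi(\xi,t)+\varepsilon\,\partial_t^\alpha\eta(t-t_0)\le-(S-\varepsilon)+\varepsilon\|\partial_t^\alpha\eta\|_\infty .
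$$

This is false for small $\varepsilon$. ∎

### Splitting the kernel

Let $p=n/2+s$. The integral of $(r+|z|^2)^{-p}$ over $\mathbb R^n$ is a constant times $r^{-s}$. So for every $a>0$ we can choose $r>0$ such that

$$
k_a(z)=C_{n,s}(r+|z|^2)^{-p}\qquad\text{satisfies}\qquad\int_{\mathbb R^n}k_a=a .
$$

The remainder $J_a=K-k_a$ is positive and decreasing in $|z|$, because $\rho^{-p}-(\rho+r)^{-p}$ is positive and decreasing in $\rho>0$. Define

$$
R_av(x)=\mathrm{P.V.}\int_{\mathbb R^n}\big(v(x)-v(y)\big)J_a(x-y)\,dy .
$$

Then $(-\Delta)^sv=R_av+av-k_a*v$. Thus, **for every $a>0$**, the equation in (1) can be written as

$$
\partial_t^\alpha u+R_au=f(u)-au+k_a*u\qquad\text{in }B\times\mathbb R, \tag{2}
$$

where the convolution is in $x$.

Write $x=(x_1,x')$ and

$$
x^\lambda=(2\lambda-x_1,x'),\qquad\Sigma_\lambda=\{x:x_1<\lambda\},\qquad\Omega_\lambda=B\cap\Sigma_\lambda .
$$

Let $v$ be bounded and continuous, and $C^{1,1}$ near $x$. Then $R_av(x)\ge0$ in each of the following cases.

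- **(M1)** $v(x)=\max_{\mathbb R^n}v$.
- **(M2)** $v(y^\lambda)=-v(y)$ for all $y$, $x\in\Sigma_\lambda$, and $v(x)=\max_{\Sigma_\lambda}v\ge0$.

Case (M1) is immediate. In case (M2), folding the integral onto $\Sigma_\lambda$ gives

$$
R_av(x)=\mathrm{P.V.}\int_{\Sigma_\lambda}\Big[\big(v(x)-v(y)\big)\big(J_a(x-y)-J_a(x-y^\lambda)\big)+2v(x)J_a(x-y^\lambda)\Big]dy .
$$

The integrand is nonnegative because $|x-y|<|x-y^\lambda|$.

## 3. Proof of Theorem A

Let $\Lambda$ be a Lipschitz constant of $f$ on $[0,\sup u]$. From now on, fix

$$
a=\Lambda+1,\qquad k=k_a,\qquad V=k*u,\qquad U(t)=\max_{\overline B}u(\cdot,t)>0,\qquad\psi(y)=(1-|y|^2)_+^3 .
$$

**Lemma 2 (Harnack inequality).** *There is $N=N(n,s,\Lambda)$ such that $\psi(y)U(t)\le Nu(y,t)$ for all $y\in B$ and $t\in\mathbb R$.*

*Proof.* Since $\psi\in C_c^2(\mathbb R^n)$, the function

$$
R_a\psi(y)=\tfrac12\int_{\mathbb R^n}\big(2\psi(y)-\psi(y+z)-\psi(y-z)\big)J_a(z)\,dz
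$$

is continuous. It is negative on $\partial B$, where $\psi=0$, and therefore also near $\partial B$. On the rest of $B$, $\psi$ has a positive lower bound. Hence $R_a\psi\le C_0\psi$ in $B$ for some $C_0\ge0$.

Put $b=2\Lambda+a+C_0+1$. Choose $N\ge1$ such that $Nk(z)\ge k_b(0)$ for $|z|\le2$. Then

$$
(k_b*u)(x,t)\le k_b(0)\int_Bu(z,t)\,dz\le NV(y,t)\qquad\text{for all }x,y\in B. \tag{3}
$$

We apply Lemma 1 on $X=\overline B\times\overline B$ to

$$
\Phi(x,y,t)=\psi(y)u(x,t)-Nu(y,t).
$$

Suppose $\Phi(\cdot,\cdot,t)$ has a positive maximum at $(x,y)$. Omit $t$ from the notation and put $P=\psi(y)u(x)$. Then $0<\Phi\le P$ and $Nu(y)<P$. In particular, $x,y\in B$.

The point $x$ maximizes $u$ over $\mathbb R^n$, so $R_bu(x)\ge0$ by (M1). Use (2) with parameter $b$, and then (3), $\psi\le1\le N$ and $f(0)\ge0$:

$$
\begin{aligned}
\psi(y)\,\partial_t^\alpha u(x)&\le\psi(y)\big[f(0)+(\Lambda-b)u(x)+(k_b*u)(x)\big]\\
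&\le(\Lambda-b)P+N\big[f(0)+V(y)\big].
\end{aligned}
$$

The point $y$ maximizes $u(x)\psi(\cdot)-Nu(\cdot)$ over $\mathbb R^n$, since this function vanishes outside $B$. So (M1) gives $NR_au(y)\le u(x)R_a\psi(y)\le C_0P$. Use (2) with parameter $a$, and then $Nu(y)<P$:

$$
\begin{aligned}
N\,\partial_t^\alpha u(y)&\ge-C_0P+N\big[f(0)-(\Lambda+a)u(y)+V(y)\big]\\
&\ge-(C_0+\Lambda+a)P+N\big[f(0)+V(y)\big].
\end{aligned}
$$

Subtracting, we get

$$
\partial_t^\alpha\Phi\le(2\Lambda+a+C_0-b)P=-P\le-\Phi .
$$

By Lemma 1, $\Phi\le0$, which is the claim. ∎

Now define

$$
I=\big\{\lambda\in[-1,0):\ u(x,t)\le u(x^\lambda,t)\ \text{ for all }(x,t)\in\Sigma_\lambda\times\mathbb R\big\}.
$$

**Lemma 3 (from $u$ to $V$).** *Let $\lambda\in I$. There is $\delta>0$ such that every $\mu\in[-1,0)$ with $|\mu-\lambda|<\delta$ satisfies*

$$
V(x,t)<V(x^\mu,t)\qquad\text{for all }(x,t)\in\Omega_\mu\times\mathbb R. \tag{4}
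$$

*Proof.* A point of $\Omega_\mu$ has the form $(\mu-d,x')$ with $0<d<1$ and $|x'|<1$. Fix such $d$ and $x'$, fix $t$, and put

$$
G(\theta)=V(\theta+d,x',t)-V(\theta-d,x',t).
$$

We must show that $G(\mu)>0$. The positive constants below do not depend on $d$, $x'$ or $t$.

Since $|\partial_1^2V|\le|B|\,\|\partial_1^2k\|_\infty U(t)$, we have

$$
|G'(\theta)|\le C\,d\,U(t)\qquad\text{for all }\theta. \tag{5}
$$

Next let $z^\pm=(\lambda\pm d,x')$. Folding the convolution gives

$$
G(\lambda)=\int_{\{y_1>\lambda\}}\big[u(y,t)-u(y^\lambda,t)\big]\,\big[k(z^+-y)-k(z^--y)\big]\,dy .
$$

The first bracket is nonnegative because $\lambda\in I$. The second is nonnegative because

$$
|z^--y|^2-|z^+-y|^2=4d(y_1-\lambda).
$$

We keep only the integral over the open cap $E=\{y\in B:y_1>1+\lambda\}$, which is nonempty because $\lambda<0$. Let $y\in E$.

- We have $2\lambda-y_1<-1$, so $u(y^\lambda,t)=0$. By Lemma 2, the first bracket is at least $\psi(y)U(t)/N$.
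- We have $y_1-\lambda>1$ and $|z^\pm-y|\le4$. As a function of $|z|^2$, the kernel $k$ has derivative at most $-c_1<0$ on $[0,16]$. So the second bracket is at least $4c_1d$.

Hence

$$
G(\lambda)\ge c\,d\,U(t),\qquad\text{where }c=\frac{4c_1}{N}\int_E\psi>0. \tag{6}
$$

By (5) and (6), $G(\mu)\ge(c-C|\mu-\lambda|)\,d\,U(t)$. Take $\delta=c/C$. ∎

**Lemma 4 (from $V$ to $u$).** *If $\mu\in[-1,0)$ satisfies (4), then $\mu\in I$, and $u(x,t)<u(x^\mu,t)$ in $\Omega_\mu\times\mathbb R$.*

*Proof.* Let $w(x,t)=u(x,t)-u(x^\mu,t)$. For $x\in\overline{\Sigma_\mu}\setminus\Omega_\mu$ we have $w(x,t)\le0$, because either $u(x,t)=0$ or $x=x^\mu$.

Suppose $x\in\Omega_\mu$ and $w(x,t)=\max_{\Sigma_\mu}w(\cdot,t)\ge0$. Since $\mu<0$, the point $x^\mu$ also lies in $B$. Subtract (2) at $x^\mu$ from (2) at $x$. The operator $R_a$ commutes with reflections, and $R_aw(x,t)\ge0$ by (M2). Therefore

$$
\partial_t^\alpha w(x,t)\le(\Lambda-a)w(x,t)+V(x,t)-V(x^\mu,t)<-w(x,t). \tag{7}
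$$

A positive maximum of $w(\cdot,t)$ over $X=\overline B\cap\overline{\Sigma_\mu}$ can only occur at such a point $x$. So Lemma 1 gives $w\le0$ on $X\times\mathbb R$, and hence $\mu\in I$.

If $w(x,t)=0$ for some $x\in\Omega_\mu$, then $(x,t)$ maximizes $w$ over $\Sigma_\mu\times\mathbb R$. Thus $\partial_t^\alpha w(x,t)\ge0$, which contradicts (7). ∎

**End of the proof.** The set $I$ contains $-1$, because $u=0$ on $\Sigma_{-1}\times\mathbb R$. It is closed in $[-1,0)$ by continuity of $u$, and open in $[-1,0)$ by Lemmas 3 and 4. Hence $I=[-1,0)$. The same two lemmas with $\mu=\lambda$ now give

$$
u(x,t)<u(x^\lambda,t)\qquad\text{for all }\lambda\in(-1,0),\ x\in\Omega_\lambda,\ t\in\mathbb R. \tag{8}
$$

Let $|y|<|x|<1$. Problem (1) is invariant under orthogonal maps, so we may assume that $y-x$ is a positive multiple of $e_1$. Then $y=x^\lambda$ and $x\in\Omega_\lambda$ for

$$
\lambda=\frac{x_1+y_1}{2}=\frac{|y|^2-|x|^2}{2|y-x|}\in(-1,0).
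$$

By (8), $u(x,t)<u(y,t)$. By continuity, $u(x,t)\le u(y,t)$ also holds when $|y|=|x|$, and exchanging $x$ and $y$ gives equality in that case. So $u(\cdot,t)$ is radial and strictly decreasing in $B$. ∎

**Remark.** We used only that $\partial_t^\alpha$ is linear, commutes with translations, is nonnegative at a global maximum, and maps test functions to bounded functions. So the same proof gives Theorem A with $\partial_t$ in place of $\partial_t^\alpha$.

## 4. Proof of Theorem B

Write $L=\partial_t^\alpha+(-\Delta)^s$ and $z=(x,t)$. Fix $h>0$ and a coordinate vector $e$ of $\mathbb R^{n+1}$. Put

$$
v(z)=u(z+he)-u(z),\qquad S=\sup v .
$$

Then $Lv=0$. It suffices to show that $S\le0$. Indeed, the same result for $-u$ then gives $v\equiv0$ for all $h$ and $e$.

For $\ell>h$, let $Q=(0,\ell)^n\times\{0\}$ if $e$ is a space direction, and $Q=\{0\}\times(0,\ell)$ if $e$ is the time direction. Let $Ag(z)$ denote the mean of $g$ over $z-Q$, with respect to $n$-dimensional or one-dimensional measure respectively. The sets $Q$ and $Q+he$ overlap except for a fraction $h/\ell$ of each, so

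$$
|Av|\le2\|u\|_\infty h/\ell .
$$

At a global maximum point $z$ of a function $g$, both integrands defining $Lg(z)$ are nonnegative. Keep only the integral over $z-Q$, where the kernel has a positive lower bound. This gives

$$
Lg(z)\ge c_\ell\big(g(z)-Ag(z)\big), \tag{9}
$$

with $c_\ell>0$ independent of $g$ and $z$.

Fix $\eta\in C_c^\infty(\mathbb R^{n+1})$ with $0\le\eta\le1=\eta(0)$. Given $\varepsilon>0$, choose $z_0$ with $v(z_0)>S-\varepsilon$. The function $g=v+\varepsilon\eta(\cdot-z_0)$ exceeds $S$ at $z_0$ and is at most $S$ outside a compact set. So it has a global maximum point $z$, and $g(z)>S$. By (9),

$$
\varepsilon\|L\eta\|_\infty\ge Lg(z)\ge c_\ell\big(S-2\|u\|_\infty h/\ell-\varepsilon\big).
$$

Let $\varepsilon\to0$ and then $\ell\to\infty$. This gives $S\le0$. ∎
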